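\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic orbits of contact Hamiltonian systems\\
without convergence of the solution semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

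\begin{abstract}
We consider Tonelli contact Hamiltonians that are Lipschitz, but not necessarily monotone, in the action variable. We prove that every forward action minimizing orbit either escapes to infinity or is asymptotic to the Ma\~n\'e slice of a single weak KAM solution. Jin, Yan and Zhao constructed semi-infinite asymptotic orbits when the solution semigroup converges. We show that boundedness of the semigroup suffices, and that it is necessary if the orbit is to be a characteristic. We also show, by an analytic example on the circle, that their existence statement for heteroclinic orbits is false as stated. We replace it by a necessary and sufficient condition for a heteroclinic orbit lying between the graphs of the two solutions. This condition requires neither convergence nor an ordering of the solutions. Finally, we construct heteroclinic orbits in the descending direction.
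\end{abstract}

\tableofcontents

\section{Introduction and main results}

Throughout, $M$ is a closed connected Riemannian manifold, $J^0=M\times\R$ and $J^1=T^*M\times\R$. For $z=(x,u,p)\in J^1$ we put $\rho z=x$ and $\pi z=(x,u)$. A function $H\in C^\infty(J^1,\R)$ generates a local flow $\Phi^t$ through
\begin{equation}\label{ch}
\dot x=\partial_pH,\qquad \dot p=-\partial_xH-\partial_uH\,p,\qquad \dot u=p\cdot\partial_pH-H .
\end{equation}
We write orbits as $z(t)=(x(t),u(t),p(t))$ and call $\pi z(\cdot)$ the \textbf{front} of the orbit. Our standing assumptions are those of \cite{JYZ}:
\begin{enumerate}
\item[(H1)] $\partial^2_{pp}H$ is everywhere positive definite;
\item[(H2)] $H$ is superlinear in $p$;
\item[(H3)] $|\partial_uH|\leqslant\lambda$ for some constant $\lambda>0$.
\end{enumerate}
A complete orbit $z$ \textbf{connects} a set $A$ to a set $B$ if $\emptyset\ne\alpha(z)\subset A$ and $\emptyset\ne\omega(z)\subset B$.

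\subsection{Minimizing orbits, solution semigroups and Ma\~n\'e slices}

Let $L(x,u,\dot x)$ be the Legendre transform of $H$ in $p$. For $q=(x_0,u_0)\in J^0$, $x\in M$ and $t>0$, the action function is
\begin{equation}\label{herglotz}
h_q(x,t)=\min\big\{y(t):\ \dot y=L(\gamma,y,\dot\gamma),\ (\gamma(0),y(0))=q,\ \gamma(t)=x\big\},
\end{equation}
where $\gamma:[0,t]\to M$ runs over Lipschitz curves. This is the Herglotz form \cite{CCJWY} of the implicit action function of \cite{WWY1}. The dual action function is determined by
\[
u_0=h^{x,u}(x_0,t)\iff u=h_{x_0,u_0}(x,t).
\]
An orbit defined on an interval $I$ is \textbf{minimizing} if $u(b)=h_{\pi z(a)}(x(b),b-a)$ for all $a<b$ in $I$. It is a \textbf{global minimizer} if moreover $I=\R$. The solution semigroups act on $C(M,\R)$ by
\[
T^-_t\varphi(x)=\min_{y\in M}h_{y,\varphi(y)}(x,t),\qquad T^+_t\varphi(x)=\max_{y\in M}h^{y,\varphi(y)}(x,t).
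\]
A \textbf{characteristic} of $\varphi$ is an orbit on $[0,T]$ or on $[0,+\infty)$ with $u(t)=T^-_t\varphi(x(t))$ for all $t$.

The sets of fixed points of $\{T^-_t\}$ and $\{T^+_t\}$ are denoted by $\cS_-$ and $\cS_+$. Their elements are the backward and forward weak KAM solutions of
\begin{equation}\label{hj}\tag{HJ}
H(x,w,d_xw)=0 .
\end{equation}
For a function $f$ on $M$, let $\J^0_f\subset J^0$ be its graph. If $f$ is Lipschitz, let $\J^1_f\subset J^1$ be the closure of the set of its $1$-jets at points of differentiability. The \textbf{Ma\~n\'e slice} of $w\in\cS_\mp$ is
\[
\tN_w=\bigcap_{t\geqslant0}\Phi^{\mp t}(\J^1_w).
\]
It is a non-empty compact invariant subset of $H^{-1}(0)$.

\subsection{Previous work on asymptotic orbits}

For classical Tonelli systems, the limit sets of minimizing orbits were described by Ma\~n\'e and by Contreras, Delgado and Iturriaga \cite{Ma,CDI}: they consist of static orbits. For contact systems with $\partial_uH>0$ we refer to \cite{MS,WWY3,JY}.

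Xu, Yan and Zhao \cite{XYZ} asked how far the classical statement extends to contact Hamiltonians. They proved that the $\omega$-limit set of a forward minimizing orbit lies in a slice if \eqref{hj} is solvable and either $\partial_uH\geqslant0$ everywhere or $\partial_uH>0$ on $H^{-1}(0)$. These hypotheses force $T^-_t\varphi$ to converge for every $\varphi$.

Jin, Yan and Zhao \cite{JYZ}, extending \cite{JYZ0}, took convergence itself as the hypothesis.

\begin{theorem}[{\cite[Theorem A]{JYZ}}]\label{old}
Let $\varphi\in C^2(M,\R)$ and suppose that $T^-_t\varphi\to u_-\in\cS_-$. Then $\omega(Z)\subset\tN_{u_-}$ for some $Z\in\J^1_\varphi$, and $\J^1_{u_-}\subset\bigcap_{T>0}\overline{\bigcup_{t\geqslant T}\Phi^t(\J^1_\varphi)}$.
\end{theorem}

Part (B2) of their Theorem B is the following assertion. (All references to \cite{JYZ} are to the arXiv version of January 2025.)
\begin{enumerate}
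\item[$(\ast)$] \emph{If $\varphi\in C(M,\R)$, $T^-_t\varphi\to u_-$, $T^+_t\varphi\to v_+$ and $v_+<u_-$, then some orbit connects $\tN_{v_+}$ to $\tN_{u_-}$.}
\end{enumerate}

Convergence is a real restriction. Wang, Yan and Zhao showed that a bounded family $\{T^-_t\varphi\}$ can be periodic in $t$ \cite{WYZ1}, and even that the semigroup can be chaotic \cite{WYZ2}.

\subsection{Statement of the main results}

Our first theorem removes the monotonicity and solvability hypotheses from \cite{XYZ}.

\begin{TheoremX}\label{A}
Let $z:[0,+\infty)\to J^1$ be a minimizing orbit. Then exactly one of the following holds:
\begin{enumerate}[\rm(1)]
\item $u(t)\to+\infty$;
\item $u(t)\to-\infty$;
\item $z$ is bounded, and $\omega(z)\subset\tN_w$ for some $w\in\cS_-$.
\end{enumerate}
\end{TheoremX}

By time reversal, every bounded global minimizer connects the slice of a forward solution to the slice of a backward solution. The conclusion of Theorem \ref{A} cannot be strengthened to the classical one: $\omega(z)$ may contain orbits that are not static (Example \ref{mane}).

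The second theorem is the sharp form of Theorem \ref{old}.

\begin{TheoremX}\label{B}
Let $\varphi\in C^1(M,\R)$. Suppose that $\{T^-_t\varphi\}_{t\geqslant0}$ is bounded, and put $u_-=\liminf_{t\to+\infty}T^-_t\varphi\in\cS_-$. Then
\begin{enumerate}[\rm(1)]
\item there is $Z\in\J^1_\varphi$ whose forward orbit is a bounded characteristic of $\varphi$ with $\omega(Z)\subset\tN_{u_-}$;
\item $\J^1_{u_-}\subset\bigcap_{T>0}\overline{\bigcup_{t\geqslant T}\Phi^t(\J^1_\varphi)}$.
\end{enumerate}
If $\{T^-_t\varphi\}_{t\geqslant0}$ is unbounded, then every semi-infinite characteristic of $\varphi$ has empty $\omega$-limit set.
\end{TheoremX}

The time-reversed form of Theorem \ref{old} is printed in \cite[Remark 1.11]{JYZ} with a $\limsup$ in place of a limit. No separate proof is given there, and the proof of Theorem \ref{old} uses convergence.

We turn to heteroclinic orbits. Here the existing statement has to be corrected before it can be extended.

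\begin{TheoremX}\label{C}
Assertion $(\ast)$ is false. On $M=\R/2\pi\mathbb Z$, let
\begin{equation}\label{counter}
H(x,u,p)=p^2+10\,p\sin x+2\cos x\sin u-1,\qquad \varphi\equiv0 .
\end{equation}
Then $T^-_t\varphi\to u_-$ and $T^+_t\varphi\to v_+$ uniformly, and $v_+<0<u_-$. However, no orbit $z$ of \eqref{ch}, minimizing or not, satisfies both $\alpha(z)\cap\tN_{v_+}\neq\emptyset$ and $\omega(z)\cap\tN_{u_-}\neq\emptyset$.
\end{TheoremX}

To state the replacement, let $\varphi\in C(M,\R)$ be any function for which both families $\{T^\pm_t\varphi\}_{t\geqslant0}$ are bounded. Put
\begin{equation}\label{four}
\begin{aligned}
u_-&=\liminf_{t\to+\infty}T^-_t\varphi\in\cS_-,&\qquad u_+&=\lim_{t\to+\infty}T^+_tu_-\in\cS_+,\\
v_+&=\limsup_{t\to+\infty}T^+_t\varphi\in\cS_+,& v_-&=\lim_{t\to+\infty}T^-_tv_+\in\cS_- .
\end{aligned}
\end{equation}
These solutions exist by Section \ref{largetime}. No order between $v_+$ and $u_-$ is assumed. Let
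\[
\cD=\{(x,u)\in J^0:\ v_+(x)\leqslant u\leqslant u_-(x)\}.
\]
If $\tN_{v_+}$ and $\tN_{u_-}$ meet, any orbit in the intersection connects them and has its front in $\cD$. So only the disjoint case needs discussion.

\begin{TheoremX}\label{D}
Suppose that $\tN_{v_+}\cap\tN_{u_-}=\emptyset$. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item a global minimizer with front in $\cD$ connects $\tN_{v_+}$ to $\tN_{u_-}$;
\item an orbit with front in $\cD$ connects $\tN_{v_+}$ to $\tN_{u_-}$;
\item $v_-(x_0)\leqslant\varphi(x_0)\leqslant u_+(x_0)$ for some $x_0\in M$.
\end{enumerate}
They hold whenever $v_-(x)<u_+(x)$ at a single point $x\in M$.
\end{TheoremX}

In particular, $(\ast)$ becomes true if $v_+<u_-$ is strengthened to $v_-<u_-$, or if one of $v_+,u_-$ is $C^1$ (Remark \ref{cases}).

The last theorem gives connections in the opposite vertical direction. For these no extra compatibility condition is needed.

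\begin{TheoremX}\label{E}
Let $q_0=(x_0,u_0)$ satisfy $h_{q_0}(x_0,\tau)<u_0$ for some $\tau>0$. Suppose that $w_1(x_0)\leqslant u_0\leqslant w_2(x_0)$ for some weak KAM solutions $w_1,w_2$. Then the uniform limits
\[
f=\lim_{t\to+\infty}h_{q_0}(\cdot,t)\in\cS_-,\qquad g=\lim_{t\to+\infty}h^{q_0}(\cdot,t)\in\cS_+
\]
exist, $f(x_0)<u_0<g(x_0)$, and a global minimizer connects $\tN_g$ to $\tN_f$.

If $H(x,u_0,p)>0$ for all $(x,p)$, then the first hypothesis holds automatically and $f<u_0<g$ on all of $M$, so the two slices are disjoint.
\end{TheoremX}

\begin{remark}
Theorem \ref{D} does not decide whether there are connecting orbits whose fronts leave $\cD$. Under the hypotheses of $(\ast)$, the graphs of all $T^\pm_t\varphi$ stay in $\cD$ (Remark \ref{cases}), and $\cD$ is also where the construction of \cite{JYZ} takes place. For the model $F(x,p)+\lambda(x)u$, the existence of a connecting orbit is deduced from $(\ast)$ in \cite[Theorem 6.8(3)]{JYZ}. We leave open whether a possibly non-minimizing connection always exists for that model.
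\end{remark}

\subsection{Outline of the paper}

Section 2 recalls the variational tools and expresses them through a reachability relation on $J^0$. This language is borrowed from Lorentzian causality and the theory of cone fields; see for instance \cite{BS}. Sections 3--7 prove Theorems \ref{A}--\ref{E} in order.

Theorems \ref{A} and \ref{B} rest on one observation: a point that can return strictly below itself can do so in every sufficiently long time. Theorems \ref{D} and \ref{E} use a connectedness argument in the spirit of Contreras and Paternain \cite{CP}. The idea of starting slightly above a solution and stopping at a prescribed level is adapted from \cite[Section 4.2]{JYZ}.

\section{Action functions and reachability}

\subsection{Known facts}

We use the following results of \cite{WWY1,WWY2,WWY3,CCJWY}. Most of them are also recalled in \cite[Sections 2.1, 3.1 and 7.1]{JYZ}. Item (3) is \cite[Lemma 2.1]{WWY2}.

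\begin{proposition}\label{facts}
\begin{enumerate}[\rm(1)]
\item The minimum in \eqref{herglotz} is attained, and every optimal pair $(\gamma,y)$ is the front of an orbit.
\item The functions $h_{x_0,u_0}(x,t)$ and $h^{x_0,u_0}(x,t)$ are locally Lipschitz in all variables for $t>0$, and strictly increasing in $u_0$. Moreover $h_q(\cdot,t+s)=T^-_s\big(h_q(\cdot,t)\big)$.
\item For every $R$, the minimizing orbits on $[0,1]$ with $|u(0)|\leqslant R$ lie in one compact subset of $J^1$.
\item The $T^\pm_t$ are order preserving continuous semigroups. They satisfy
\[
\|T^\pm_t\varphi-T^\pm_t\psi\|_\infty\leqslant e^{\lambda t}\|\varphi-\psi\|_\infty,\qquad T^+_tT^-_t\varphi\leqslant\varphi\leqslant T^-_tT^+_t\varphi .
\]
\item Let $w\in\cS_-$ (resp.\ $\cS_+$). Then $w$ is Lipschitz. For every $x_0\in M$ there is an orbit on $(-\infty,0]$ (resp.\ $[0,+\infty)$) with $x(0)=x_0$ and front in $\J^0_w$. Along any such orbit, $w$ is differentiable at $x(t)$ for $t\ne0$. Whenever $w$ is differentiable at $x(t)$, we have $p(t)=d_xw(x(t))$ and $H(z(t))=0$.
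\end{enumerate}
\end{proposition}

By (5), a complete orbit lies in $\tN_w$ if and only if its front lies in $\J^0_w$. Also, $\rho$ is injective on $\tN_w$.

By (3), minimizing orbits of length at least $1$ with fronts in a fixed compact set stay in a fixed compact subset of $J^1$. We may therefore extract locally uniform limits of such orbits, and the limits are minimizing by (2).

The map $(x,u,p)(t)\mapsto(x,-u,-p)(-t)$ takes orbits of $H$ to orbits of $\breve H(x,u,p)=H(x,-u,-p)$, and preserves minimality. The semigroups of $\breve H$ are $\breve T^\mp_t\psi=-T^\pm_t(-\psi)$. We call this symmetry \textbf{time reversal}.

Finally, let $\psi(x,t)$ be $C^1$. Convexity of $H$ in $p$ gives, along every orbit,
\begin{equation}\label{convex}
\frac{d}{dt}\big(u-\psi(x,t)\big)=(p-d_x\psi)\cdot\partial_pH-H-\partial_t\psi\ \geqslant\ -\partial_t\psi-H(x,u,d_x\psi).
\end{equation}

\subsection{The reachability relation}

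For $q\in J^0$, $q'=(x',u')\in J^0$ and $t>0$, we write
\[
q\preceq_tq'\quad\text{if }u'\geqslant h_q(x',t),\qquad\qquad q\prec_tq'\quad\text{if }u'>h_q(x',t).
\]
We abbreviate $\{(x,u):u\geqslant\psi(x)\}$ to $\{u\geqslant\psi\}$, and similarly for other inequalities. The definitions and Proposition \ref{facts}(2) give three rules.
\begin{enumerate}
\item[(R1)] If $q\preceq_sq'\preceq_tq''$, then $q\preceq_{s+t}q''$. The conclusion is strict if either hypothesis is.
\item[(R2)] The condition $q\prec_tq'$ is open in $(q,q',t)$.
\item[(R3)] Let $q\preceq_tq'$. If $q\in\{u\geqslant\psi\}$, then $q'\in\{u\geqslant T^-_t\psi\}$. If $q'\in\{u\leqslant\psi\}$, then $q\in\{u\leqslant T^+_t\psi\}$. Each conclusion is strict if one of its two hypotheses is.
\end{enumerate}

Along any orbit $\dot u=L(x,u,\dot x)$, so $\pi z(a)\preceq_{b-a}\pi z(b)$ for $a<b$. The orbit is minimizing exactly when none of these relations is strict. By (R1), on a compact interval it suffices to check the endpoints. Thus the orbits given by Proposition \ref{facts}(1) are minimizing. By (R3), so are all characteristics, and all orbits whose front lies in the graph of a weak KAM solution.

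\begin{lemma}\label{barrier}
Let $w\in\cS_-\cup\cS_+$ and $q\preceq_tq'$. If $q$ lies in $\{u\geqslant w\}$ or in $\{u>w\}$, then so does $q'$. If $q'$ lies in $\{u\leqslant w\}$ or in $\{u<w\}$, then so does $q$.
\end{lemma}

\begin{proof}
The two statements are contrapositives of each other. Rule (R3) gives the first for $w\in\cS_-$ and the second for $w\in\cS_+$.
\end{proof}

\begin{lemma}\label{loop}
If $q\prec_\tau q$ for some $\tau>0$, then $q\prec_sq$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
By (R2), the set of such $s$ contains an interval $[\tau,\tau+\delta]$. By (R1) it contains $[k\tau,k\tau+k\delta]$ for every integer $k\geqslant1$. These intervals cover a half-line.
\end{proof}

The next lemma is the usual corner-cutting argument, as in \cite[Lemma 3.8]{JYZ}.

\begin{lemma}\label{corner}
Let $z\neq z'$ be points of $J^1$ with $\pi z=\pi z'$, such that $\Phi^{-1}z$ and $\Phi^1z'$ are defined. Then $\pi\Phi^{-1}z\prec_2\pi\Phi^1z'$.
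\end{lemma}

\begin{proof}
The concatenation of the two fronts is a competitor in \eqref{herglotz}. By (H1) its $M$-component has a corner. So it is not the front of an orbit, and hence it is not optimal.
\end{proof}

The following is the global characteristics method of \cite[Section 2]{JYZ}. We include a short proof that covers $C^1$ data.

\begin{lemma}\label{char}
For $\varphi\in C(M,\R)$, $x\in M$ and $T>0$, there is a characteristic of $\varphi$ on $[0,T]$ with $x(T)=x$. If $\varphi$ is $C^1$, every characteristic of $\varphi$ starts on $\J^1_\varphi$.
\end{lemma}

\begin{proof}
Choose $q\in\J^0_\varphi$ with $T^-_T\varphi(x)=h_q(x,T)$, and an orbit realizing $h_q(x,T)$. By (R3), $u(t)\geqslant T^-_t\varphi(x(t))$, and a strict inequality would persist up to time $T$. So this orbit is a characteristic.

Now let $\varphi$ be $C^1$ and let $z$ be any characteristic on $[0,T]$. Take a smooth variation $\gamma_\sigma$ of $x(\cdot)$ with $\gamma_\sigma(T)=x(T)$. Solve $\dot y_\sigma=L(\gamma_\sigma,y_\sigma,\dot\gamma_\sigma)$ with $y_\sigma(0)=\varphi(\gamma_\sigma(0))$. Then $y_\sigma(T)$ is minimal at $\sigma=0$. Put
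\[
\theta=\big(\partial_\sigma y_\sigma-p\cdot\partial_\sigma\gamma_\sigma\big)\big|_{\sigma=0}.
\]
Since $p=\partial_{\dot x}L$ and $\dot p=\partial_xL+\partial_uL\,p$, we have $\dot\theta=\partial_uL\,\theta$. From $\theta(T)=0$ we get $\theta(0)=0$. As $\partial_\sigma\gamma_\sigma(0)$ is arbitrary, $p(0)=d_x\varphi(x(0))$.
\end{proof}

\subsection{Large time behavior of the semigroups}\label{largetime}

Variants of the next lemma are known; see \cite{WY} and the appendix of \cite{XYZ}.

\begin{lemma}\label{tri}
Let $\varphi\in C(M,\R)$ and $U_t=T^-_t\varphi$. Then $U_t\to+\infty$ uniformly, or $U_t\to-\infty$ uniformly, or $\{U_t\}_{t\geqslant0}$ is bounded. In the bounded case, $\{U_t\}_{t\geqslant1}$ is equi-Lipschitz, $u_-=\liminf U_t$ belongs to $\cS_-$, and
\begin{equation}\label{lower}
U_t\geqslant u_--\eps(t)
\end{equation}
for a non-increasing function $\eps(t)$ that tends to $0$.
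\end{lemma}

\begin{proof}
Let $m(t)=\min U_t$. Since $\max U_{t+1}\leqslant\max_{x,y}h_{y,m(t)}(x,1)$, the family is bounded if $m$ is.

Given $R\in\R$ and $\tau\geqslant0$, let $r_-$ and $r_+$ be the minimum and maximum of $h^{x,R}(y,s)$ over $x,y\in M$ and $s\in[1,1+\tau]$. For all such $s$,
\begin{equation}\label{escape}
m(t)\geqslant r_+\ \Longrightarrow\ U_{t+s}\geqslant R,\qquad\quad m(t)\leqslant r_-\ \Longrightarrow\ U_{t+s}\leqslant R .
\end{equation}
Suppose that $m$ is unbounded above. Then $U_\tau\geqslant\varphi$ for some $\tau>0$, so $U_{t+\tau}\geqslant U_t$ for all $t$. Applying \eqref{escape} with this $\tau$ shows that, for each $R$, we have $U_t\geqslant R$ for all large $t$.

Suppose that $m$ is unbounded below. Then \eqref{escape} gives $U_\tau\leqslant\varphi$ for some $\tau>0$, and the same argument shows that $U_t\to-\infty$ uniformly.

In the bounded case, equi-Lipschitz continuity follows from $U_t=T^-_1U_{t-1}$ and Proposition \ref{facts}(2). Hence $\inf_{s\geqslant t}U_s$ increases uniformly to $u_-$, which gives \eqref{lower}. That $u_-\in\cS_-$ is \cite[Theorem 1.2]{WWY2}.
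\end{proof}

Let $v_+\in\cS_+$. Then $T^-_tv_+=T^-_tT^+_tv_+\geqslant v_+$, so $T^-_tv_+$ is non-decreasing in $t$. By (R3) it equals $v_+$ on $\rho\tN_{v_+}$, so it is bounded by Lemma \ref{tri}. Together with time reversal, this recovers the known fact \cite{WY} that the limits $v_-$ and $u_+$ in \eqref{four} exist, and
\begin{equation}\label{conj}
v_-\geqslant v_+\ \text{ with equality on }\rho\tN_{v_+},\qquad u_+\leqslant u_-\ \text{ with equality on }\rho\tN_{u_-}.
\end{equation}

\section{Proof of Theorem \ref{A}}

\subsection{The limit set lies in one slice}

We have $u(t+1)=T^-_t\psi(x(t+1))$ with $\psi=h_{\pi z(0)}(\cdot,1)$. By Lemma \ref{tri}, either $u(t)\to+\infty$, or $u(t)\to-\infty$, or $u$ is bounded. In the last case $z$ is bounded by Proposition \ref{facts}(3). Then $\omega(z)$ is non-empty, compact and invariant. Put $\Omega=\pi\omega(z)$.

\begin{lemma}\label{achronal}
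There are no $a,b\in\Omega$ and $\tau>0$ with $a\prec_\tau b$.
\end{lemma}

\begin{proof}
Suppose that $a\prec_\tau b$. By (R2) there are neighborhoods $V_a$ of $a$ and $V_b$ of $b$ such that $a'\prec_\tau b'$ for all $a'\in V_a$ and $b'\in V_b$. The front of $z$ visits both at arbitrarily large times. Choose $t_1<t_2$ with $\pi z(t_1)\in V_b$ and $q:=\pi z(t_2)\in V_a$. Then
\[
q\prec_\tau\pi z(t_1)\preceq_{t_2-t_1}q .
\]
By Lemma \ref{loop} there is $s_0>0$ such that $q\prec_sq$ for all $s\geqslant s_0$. Choose $t_3\geqslant t_2+s_0+\tau$ with $\pi z(t_3)\in V_b$. Then
\[
q\prec_{t_3-t_2-\tau}q\prec_\tau\pi z(t_3).
\]
So $\pi z(t_2)\prec_{t_3-t_2}\pi z(t_3)$, which contradicts minimality.
\end{proof}

For $t>0$ let $W_t=\min_{a\in\Omega}h_a(\cdot,t)$. By Proposition \ref{facts}(2), $W_t$ is continuous and $W_{t+s}=T^-_sW_t$.

Let $(x,u)\in\Omega$. Lemma \ref{achronal} gives $W_t(x)\geqslant u$. Since $\omega(z)$ is invariant, some $a\in\Omega$ satisfies $a\preceq_t(x,u)$, and so $W_t(x)\leqslant u$. Thus $W_t(x)=u$ for every $t>0$.

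By Lemma \ref{tri}, $\{W_t\}_{t\geqslant1}$ is therefore bounded and $w=\liminf W_t\in\cS_-$. Moreover $\Omega\subset\J^0_w$. As $\omega(z)$ consists of complete orbits, $\omega(z)\subset\tN_w$. \qed

\subsection{An example}

We add a negative discount to Ma\~n\'e's Hamiltonian of a vector field. The case of a rotation of the circle belongs to the class studied in \cite{WYZ1}.

\begin{example}\label{mane}
Embed $M$ in a Euclidean space and use the induced metric. Let $X$ be a smooth vector field on $M$, with flow $\phi^t$ and Euclidean Lipschitz constant $\ell$. Put
\[
H=\tfrac14|p|^2+p\cdot X(x)-\kappa u,\qquad\kappa=2\ell+1 .
\]
The zero function solves \eqref{hj}, and each orbit $(\phi^ty,0,0)$ is a global minimizer.

Let $\psi(x,t)=|x-\phi^ty|^2$. Then $\partial_t\psi+d_x\psi\cdot X\leqslant2\ell\psi$ and $\frac14|d_x\psi|^2\leqslant\psi$. By \eqref{convex}, $\frac d{dt}(u-\psi)\geqslant\kappa(u-\psi)$ along every orbit. With $\varphi=\psi(\cdot,0)$, we obtain
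\begin{equation}\label{quad}
h_{y,0}(x,t)\geqslant T^-_t\varphi(x)\geqslant|x-\phi^ty|^2,\qquad T^-_t\varphi(\phi^ty)=0 .
\end{equation}
So $\{T^-_t\varphi\}$ is bounded by Lemma \ref{tri}, but it cannot converge unless $\phi^ty$ does. Theorem \ref{B} applies to all these data, while Theorem \ref{old} requires $\phi^ty$ to converge.

Recall that a global minimizer is \emph{static} if $u(b)=\inf_{s>0}h_{\pi z(a)}(x(b),s)$ for all $a,b\in\R$, in either order \cite{WWY3}. By \eqref{quad}, the orbit of $(y',0,0)$ can be static only if $y'$ is forward recurrent for $X$. If the $X$-orbit of $y$ spirals onto a homoclinic loop, then the $\omega$-limit set of $(y,0,0)$ contains a non-static orbit.
\end{example}

\section{Proof of Theorem \ref{B}}

Theorem \ref{A} places the limit set of each bounded semi-infinite characteristic in some slice. To reach the slice of $\liminf T^-_t\varphi$ we need one more fact.

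\begin{lemma}\label{conv}
Let $\psi\in C(M,\R)$, and suppose that $\{T^-_t\psi\}$ is bounded and $\liminf T^-_t\psi<\psi$ on all of $M$. Then $T^-_t\psi$ converges uniformly.
\end{lemma}

\begin{proof}
By hypothesis, for each $q\in\J^0_\psi$ there are $t>0$ and $q'\in\J^0_\psi$ with $q'\prec_tq$. By (R2) and compactness, there are a finite set $F\subset\J^0_\psi$ and a number $t_*$ such that we can always take $q'\in F$ and $t\leqslant t_*$.

Start from any $q\in\J^0_\psi$ and pass to such a predecessor $|F|+1$ times. Some point $q'\in F$ occurs twice. It satisfies $q'\prec_\tau q'$ for some $\tau>0$, and $q'\prec_rq$ for some $r\leqslant|F|t_*$.

By Lemma \ref{loop}, $q'\prec_sq'$ for all $s\geqslant s_0$. Since $F$ is finite, $s_0$ can be chosen independently of $q$. Hence
\[
T^-_t\psi<\psi\qquad\text{for all }t\geqslant s_0+|F|t_* .
\]
Applying $T^-_s$ gives $\limsup_{t\to+\infty}T^-_t\psi\leqslant T^-_s\psi$ for every $s$. So the upper and lower limits agree. The convergence is uniform by Lemma \ref{tri}.
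\end{proof}

Write $U_t=T^-_t\varphi$. The last assertion of Theorem \ref{B} follows directly from Lemma \ref{tri}. From now on $\{U_t\}$ is bounded.

\begin{proof}[Proof of (1)]
For any points $x_n\in M$, Lemma \ref{char} gives characteristics $z_n$ on $[0,n]$ that start on $\J^1_\varphi$ and end over $x_n$. A subsequence converges to a bounded semi-infinite characteristic $z$ with $z(0)\in\J^1_\varphi$. It suffices to choose the $x_n$ so that
\begin{equation}\label{gap}
u(t)-u_-(x(t))\to0 ,
\end{equation}
because then $\pi\omega(z)\subset\J^0_{u_-}$, and hence $\omega(z)\subset\tN_{u_-}$.

Suppose first that $U_n>u_-$ on $M$ for some $n$. Lemma \ref{conv}, applied to $\psi=U_n$, shows that $U_t\to u_-$ uniformly. Then \eqref{gap} holds for any choice of the $x_n$.

Otherwise, choose $x_n$ with $U_n(x_n)\leqslant u_-(x_n)$ for each $n$. By Lemma \ref{barrier}, the whole front of $z_n$ lies in $\{u\leqslant u_-\}$. So does the front of $z$. Together with \eqref{lower}, this gives \eqref{gap}.
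\end{proof}

\begin{proof}[Proof of (2)]
Let $u_-$ be differentiable at $x$. Choose $t_n\to+\infty$ with $U_{t_n}(x)\to u_-(x)$, and characteristics $z_n$ on $[0,t_n]$ ending over $x$. Along a subsequence, $z_n(t_n+\cdot)$ converges to an orbit $\zeta$ on $(-\infty,0]$ with $\pi\zeta(0)=(x,u_-(x))$.

The front of $\zeta$ lies in $\{u\geqslant u_-\}$ by \eqref{lower}, and in $\{u\leqslant u_-\}$ by Lemma \ref{barrier}. Proposition \ref{facts}(5) now gives
\[
(x,u_-(x),d_xu_-(x))=\zeta(0)=\lim_n\Phi^{t_n}z_n(0),\qquad z_n(0)\in\J^1_\varphi .
\]
Such points are dense in $\J^1_{u_-}$, and the right-hand side of (2) is closed.
\end{proof}

\section{Proof of Theorem \ref{C}}

The Hamiltonian \eqref{counter} satisfies (H1)--(H3) with $\lambda=2$. It has the symmetries
\begin{equation}\label{sym}
H(-x,u,-p)=H(x,u,p),\qquad\breve H(x,u,p)=H(x+\pi,u,p).
\end{equation}

\medskip\noindent\textit{Step 1: the equilibria.}
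An equilibrium satisfies $\partial_pH=0$ and $H=0$. These equations read
\[
p=-5\sin x,\qquad2\cos x\sin u=1+25\sin^2x .
\]
The remaining equation $\partial_xH+p\,\partial_uH=0$ becomes
\[
\sin x\,\big[(50+10\cos u)\cos x+2\sin u\big]=0 .
\]
The product of the bracket with $\cos x$ is positive, so $\sin x=0$. The equilibria are therefore the points $(0,u,0)$ with $\sin u=\frac12$, and the points $(\pi,u,0)$ with $\sin u=-\frac12$.

\medskip\noindent\textit{Step 2: convergence.}
Since $H(x,0,0)=-1$, inequality \eqref{convex} with $\psi=0$ shows that an orbit starting at $u=0$ has $u(t)>0$ for $t>0$. Hence $T^-_t0>0$, and $T^-_t0$ is increasing in $t$.

The equilibrium $(0,\frac\pi6,0)$ gives
\[
T^-_t0\,(0)\leqslant h_{0,\pi/6}(0,t)\leqslant\tfrac\pi6 .
\]
By Lemma \ref{tri}, $T^-_t0$ converges uniformly to some $u_-\in\cS_-$, with $u_->0$ and $u_-(0)\leqslant\frac\pi6$. By \eqref{sym}, $u_-$ is even, and $T^+_t0$ converges uniformly to $v_+=-u_-(\cdot+\pi)<0$.

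\medskip\noindent\textit{Step 3: the slices.}
Almost everywhere on $(0,\pi)$, the derivative $p=u_-'(x)$ satisfies $p^2+10p\sin x\leqslant3$. So $p\leqslant\sqrt3$, and $p\leqslant\frac35$ on $[\frac\pi6,\frac{5\pi}6]$. It follows that
\[
0<u_-(\pi)\leqslant\frac\pi6+\frac{\sqrt3\,\pi}3+\frac{2\pi}5<\frac{7\pi}6 .
\]
Hence $H(\pi,u_-(\pi),0)=-2\sin u_-(\pi)-1<0$. If the even function $u_-$ were differentiable at $\pi$, its derivative there would vanish, and this value of $H$ would be $0$. So $u_-$ is not differentiable at $\pi$, and $\pi\notin\rho\tN_{u_-}$.

Thus $\rho$ embeds the compact set $\tN_{u_-}$ in the interval $(-\pi,\pi)$. A circle does not embed in an interval, so the slice has no non-constant periodic orbit. Along a non-constant orbit in the slice, $x(t)$ is therefore injective, hence strictly monotone. Such an orbit joins two distinct equilibria of the slice.

By Step 1 and $0<u_-(0)\leqslant\frac\pi6$, the only possible equilibrium in the slice is $(0,\frac\pi6,0)$. Using \eqref{sym} for $v_+$, we conclude that
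\[
\tN_{u_-}=\{(0,\tfrac\pi6,0)\},\qquad\tN_{v_+}=\{(\pi,-\tfrac\pi6,0)\}.
\]

\medskip\noindent\textit{Step 4: a separating subsolution.}
Let $\psi(x)=\pi\cos x$ and $c=|\cos x|$. Then
\[
2\cos x\,\sin\psi=2c\sin(\pi c)\leqslant2\pi c(1-c)\leqslant\pi(1-c^2)=\pi\sin^2x .
\]
Therefore
\[
H(x,\psi,\psi')\leqslant(\pi^2-10\pi+\pi)\sin^2x-1<0 .
\]
By \eqref{convex}, no front can leave $\{u>\psi\}$ in forward time. But $\psi(\pi)=-\pi<-\frac\pi6$ and $\psi(0)=\pi>\frac\pi6$. So $\tN_{v_+}$ lies over the open set $\{u>\psi\}$, and $\tN_{u_-}$ lies over the open set $\{u<\psi\}$. No orbit can pass from near the first to near the second. \qed

\begin{remark}
The gap in the proof of $(\ast)$ is in \cite[Lemma 4.4]{JYZ}. That lemma uses the estimate $\|T^-_t\varphi_\eps-v_+\|_\infty\leqslant e^{\lambda t}\|\varphi_\eps-v_+\|_\infty$, which presupposes $T^-_tv_+=v_+$. In general $T^-_tv_+$ increases to $v_-\neq v_+$. This is why $v_-$ and $u_+$ appear in Theorem \ref{D}. Part (B1) of that paper is not affected.
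\end{remark}

\section{Proof of Theorem \ref{D}}

\subsection{Long minimizing orbits in a compact region}

For a compact set $K\subset J^0$, let $\tG(K)\subset J^1$ be the union of the global minimizers with front in $K$. It is compact and invariant.

\begin{lemma}\label{sep}
Let $O_1,O_2\subset J^1$ be disjoint open sets that cover $\tG(K)$. There is $N\geqslant1$ with the following property. If $\zeta$ is a minimizing orbit on $[0,T]$, with $T\geqslant2N$ and front in $K$, then $\zeta([N,T-N])$ lies entirely in $O_1$ or entirely in $O_2$.
\end{lemma}

\begin{proof}
By connectedness it suffices to obtain $\zeta([N,T-N])\subset O_1\cup O_2$. If no $N$ works, there are such orbits $\zeta_n$ on $[0,T_n]$ and times $t_n\in[n,T_n-n]$ with $\zeta_n(t_n)\notin O_1\cup O_2$. Any limit point of $\zeta_n(t_n)$ lies in $\tG(K)\setminus(O_1\cup O_2)$, which is empty.
\end{proof}

\begin{lemma}\label{link}
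Let $f\in\cS_-$, $g\in\cS_+$ and $K=\{f\leqslant u\leqslant g\}$. Suppose that $\tG(K)$ is the disjoint union of compact invariant sets $A\subset\tN_g$ and $B\subset\tN_f$. Then there is no sequence of minimizing orbits $\zeta_n$ on $[0,T_n]$, with fronts in $K$, such that
\[
T_n\to+\infty,\qquad d(\pi\zeta_n(0),\pi A)\to0,\qquad d(\pi\zeta_n(T_n),\pi B)\to0 .
\]
\end{lemma}

\begin{proof}
Suppose there is one. Along a subsequence, $\zeta_n(0)\to a'$ and $\zeta_n(T_n)\to b'$, where $\pi a'=\pi a$ and $\pi b'=\pi b$ for some $a\in A$ and $b\in B$. The forward orbit of $a'$ and the backward orbit of $b'$ are defined for all times and have fronts in $K$.

We have $\pi\Phi^{-1}b'\in\{u\geqslant f\}$ and $\pi\Phi^1b\in\J^0_f$. By (R3), the relation $\pi\Phi^{-1}b'\prec_2\pi\Phi^1b$ is impossible. So $b'=b$ by Lemma \ref{corner}. In the same way, $\pi\Phi^{-1}a\in\J^0_g$ and $\pi\Phi^1a'\in\{u\leqslant g\}$ give $a'=a$.

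Choose disjoint open sets $O_1\supset A$ and $O_2\supset B$, and take $N$ from Lemma \ref{sep}. Then $\zeta_n(N)\to\Phi^Na\in O_1$ and $\zeta_n(T_n-N)\to\Phi^{-N}b\in O_2$. This contradicts Lemma \ref{sep}.
\end{proof}

\subsection{Necessity of (3)}

We return to the setting of \eqref{four}. By Lemma \ref{tri} and time reversal, there is a non-increasing function $\eps(t)\to0$ with
\begin{equation}\label{two}
T^-_t\varphi\geqslant u_--\eps(t),\qquad T^+_t\varphi\leqslant v_++\eps(t).
\end{equation}
Let $\cC=\{v_-\leqslant u\leqslant u_+\}$. By \eqref{conj}, $\cC\subset\cD$.

A complete orbit with front in $\cD$ has its front in $\cC$. Indeed, by (R3) the front lies in $\{T^-_tv_+\leqslant u\leqslant T^+_tu_-\}$ for every $t$. In particular $\tG(\cD)=\tG(\cC)$.

For any orbit with front in $\cD$, and any $s<t$, rule (R3) and \eqref{two} give
\begin{equation}\label{squeeze}
\begin{aligned}
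u(s)\geqslant\varphi(x(s))\ &\Longrightarrow\ 0\leqslant u_-(x(t))-u(t)\leqslant\eps(t-s),\\
u(t)\leqslant\varphi(x(t))\ &\Longrightarrow\ 0\leqslant u(s)-v_+(x(s))\leqslant\eps(t-s).
\end{aligned}
\end{equation}
Letting $s\to-\infty$ or $t\to+\infty$ in these implications proves the following.

\begin{lemma}\label{types}
Let $z$ be a complete orbit with front in $\cD$.
\begin{enumerate}[\rm(1)]
\item If the front lies in $\{u>\varphi\}$, then $z$ lies in $\tN_{u_-}$.
\item If the front lies in $\{u<\varphi\}$, then $z$ lies in $\tN_{v_+}$.
\item If the front meets $\J^0_\varphi$ and $z$ is bounded, then $z$ connects $\tN_{v_+}$ to $\tN_{u_-}$.
\end{enumerate}
\end{lemma}

The implication (1)$\Rightarrow$(2) of Theorem \ref{D} is trivial. Assume (2). Since the slices are disjoint, the connecting orbit lies in neither of them. By Lemma \ref{types} its front meets $\J^0_\varphi$. The meeting point belongs to $\cC$, which is (3).

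\subsection{Sufficiency of (3)}

Assume (3), and suppose that (1) fails. By Lemma \ref{types}, no orbit of $\tG(\cD)$ has a front that meets $\J^0_\varphi$. So $\tG(\cD)$ is covered by the open sets
\[
O_1=\pi^{-1}\{u<\varphi\},\qquad O_2=\pi^{-1}\{u>\varphi\}.
\]
It is the disjoint union of the compact invariant sets
\[
A=\tG(\cD)\cap O_1=\tG(\cD)\cap\tN_{v_+},\qquad B=\tG(\cD)\cap O_2=\tG(\cD)\cap\tN_{u_-}.
\]
Here we used Lemma \ref{types} and the disjointness of the slices. Fix $N$ as in Lemma \ref{sep}, for $K=\cD$.

\begin{lemma}\label{pinch}
Under these assumptions, $v_-=u_+=u_-$ on $\rho B$, and $u_+=v_-=v_+$ on $\rho A$.
\end{lemma}

\begin{proof}
By time reversal it suffices to treat $B$, and we may assume $B\neq\emptyset$. Since $\pi B\subset\cC\cap\J^0_{u_-}$, we have $v_-\leqslant u_+=u_-$ on $\rho B$. Suppose that
\[
e_0:=\max_{\rho B}(u_--v_-)>0 .
\]
For $\delta>0$ put
\[
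W^\delta_t=T^-_t(v_-+\delta),\qquad E_\delta(t)=\max_{\rho B}\big(u_--W^\delta_t\big).
\]
The function $E_\delta$ is continuous. Since $v_-\in\cS_-$, Proposition \ref{facts}(4) gives
\[
E_\delta(t)\geqslant e_0-e^{\lambda t}\delta .
\]
If $\eps(s)\leqslant\delta$, then $v_-+\delta\geqslant T^+_s\varphi$, so $W^\delta_s\geqslant\varphi$. By \eqref{two}, it follows that $\limsup_{t\to+\infty}E_\delta(t)\leqslant0$.

Take $\eta_n\in(0,e_0)$ with $\eta_n\to0$. Choose $S_n\geqslant2N+n$ with $\eps(S_n-N)<\eta_n$. Then choose $\delta_n>0$ so small that $E_{\delta_n}(S_n)>\eta_n$. Let $T_n>S_n$ be the last time at which $E_{\delta_n}=\eta_n$. Then
\begin{equation}\label{last}
E_{\delta_n}(T_n)=\eta_n,\qquad E_{\delta_n}(T_n+1)\leqslant\eta_n .
\end{equation}
Choose $b_n\in B$ such that the maximum defining $E_{\delta_n}(T_n)$ is attained at $\rho b_n$. Let $\zeta_n$ be a characteristic of $v_-+\delta_n$ on $[0,T_n]$ ending over $\rho b_n$. Its front starts in $\{u\geqslant v_+\}$ and ends exactly $\eta_n$ below $\J^0_{u_-}$. By Lemma \ref{barrier}, the whole front lies in $\cD$.

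Along a subsequence, $b_n\to b\in B$ and $\zeta_n(T_n)\to b'$, with $\pi b'=\pi b$. Put $y_n=\rho\Phi^1b_n\in\rho B$. By \eqref{last},
\[
h_{\pi\zeta_n(T_n-1)}(y_n,2)\ \geqslant\ W^{\delta_n}_{T_n+1}(y_n)\ \geqslant\ u_-(y_n)-\eta_n .
\]
In the limit, this says that $\pi\Phi^{-1}b'\prec_2\pi\Phi^1b$ does not hold. So $b'=b$ by Lemma \ref{corner}.

Consequently $\zeta_n(T_n-N)\to\Phi^{-N}b\in O_2$. By Lemma \ref{sep}, $\zeta_n(N)\in O_2$ for large $n$. Now \eqref{squeeze}, with $s=N$ and $t=T_n$, gives
\[
\eta_n\leqslant\eps(T_n-N)\leqslant\eps(S_n-N)<\eta_n ,
\]
a contradiction.
\end{proof}

By Lemma \ref{pinch}, $A\subset\tN_{u_+}$ and $B\subset\tN_{v_-}$. So Lemma \ref{link} applies with $f=v_-$, $g=u_+$ and $K=\cC$. We now construct a sequence that it forbids.

Let $x_0$ be as in (3). By Proposition \ref{facts}(5) there are an orbit $a$ on $(-\infty,0]$ with front in $\J^0_{v_-}$, and an orbit $b$ on $[0,+\infty)$ with front in $\J^0_{u_+}$, such that $\rho a(0)=\rho b(0)=x_0$. Both are minimizing. Since $v_-(x_0)\leqslant u_+(x_0)$, Lemma \ref{barrier} shows that both fronts lie in $\cC$.

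By (3), $\pi a(0)\in\{u\leqslant\varphi\}$ and $\pi b(0)\in\{u\geqslant\varphi\}$. So \eqref{squeeze} gives $\alpha(a)\subset A$ and $\omega(b)\subset B$. Moreover, $\pi b(0)$ lies on or above $\pi a(0)$ over the same point of $M$, so
\[
\pi a(-n)\preceq_n\pi b(0)\preceq_n\pi b(n).
\]
Let $\zeta_n$ be an orbit on $[0,2n]$ that realizes $h_{\pi a(-n)}(\rho b(n),2n)$. Its front starts on $\J^0_{v_-}$ and, by the last display, ends in $\{u\leqslant u_+\}$. By Lemma \ref{barrier} it lies in $\cC$.

The initial points $\pi\zeta_n(0)=\pi a(-n)$ approach $\pi A$. The final height of $\zeta_n$ lies between $v_-(\rho b(n))$ and $u_+(\rho b(n))$. Since $v_-=u_+=u_-$ on $\rho B$, the points $\pi\zeta_n(2n)$ approach $\pi B$. This contradicts Lemma \ref{link}, and proves (3)$\Rightarrow$(1).

\subsection{The one-point condition and first applications}

Suppose that $v_-(x)<u_+(x)$ for some $x$. Take orbits $a$ and $b$ as above, now based at $x$. Their fronts and the vertical segment from $\pi a(0)$ to $\pi b(0)$ form a connected subset $\Gamma$ of $\cC$.

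If $\Gamma\subset\{u>\varphi\}$, then \eqref{squeeze} along $a$ gives $v_-(x)=u_-(x)\geqslant u_+(x)$. If $\Gamma\subset\{u<\varphi\}$, then \eqref{squeeze} along $b$ gives $u_+(x)=v_+(x)\leqslant v_-(x)$. Both are impossible. So $\Gamma$ meets $\J^0_\varphi$, which is (3). This completes the proof of Theorem \ref{D}. \qed

\begin{remark}\label{cases}
Assume the hypotheses of $(\ast)$. For large $t$ we have $T^+_t\varphi\leqslant u_-$, so $\varphi\leqslant T^-_tT^+_t\varphi\leqslant u_-$. Likewise $\varphi\geqslant v_+$. By monotonicity, the graphs of all $T^\pm_t\varphi$ lie in $\cD$.

If $v_-<u_-$, then $v_-<u_+$ on $\rho\tN_{u_-}$ by \eqref{conj}, and Theorem \ref{D} gives a minimizing connection. The same holds if $v_+<u_+$. A $C^1$ solution of \eqref{hj} belongs to $\cS_-\cap\cS_+$, so one of these inequalities holds if $v_+$ or $u_-$ is $C^1$.
\end{remark}

\begin{remark}
Condition (3) also fails in the example $H=p^2+u\sin x-\frac14$ of \cite[Section 6.3]{JYZ}, with $\varphi=0$. It is shown there that $v_-\geqslant\frac14$ on $[0,\pi]$. The symmetry $\breve H(x,u,p)=H(-x,u,-p)$ gives $u_+(x)=-v_-(-x)$, so $u_+\leqslant-\frac14$ on $[-\pi,0]$. Hence the front of the heteroclinic orbit observed numerically there must leave $\cD$. By \cite[Theorem C]{JYZ}, that orbit is then not a global minimizer.
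\end{remark}

\section{Proof of Theorem \ref{E}}

By Lemma \ref{loop}, $q_0\prec_sq_0$ for all $s\geqslant s_0$. With Lemma \ref{barrier} and (R1), this gives
\[
w_1\leqslant h_{q_0}(\cdot,t+s)\leqslant h_{q_0}(\cdot,t)\qquad(t>0,\ s\geqslant s_0).
\]
So $h_{q_0}(\cdot,t)$ converges to $f=\inf_{t>0}h_{q_0}(\cdot,t)$. By Lemma \ref{tri}, the convergence is uniform and $f\in\cS_-$. By time reversal, $h^{q_0}(\cdot,t)$ converges uniformly to $g=\sup_{t>0}h^{q_0}(\cdot,t)\in\cS_+$. The relation $q_0\prec_\tau q_0$ gives $f(x_0)<u_0<g(x_0)$.

Put $K=\{f\leqslant u\leqslant g\}$. If $q\in K\setminus\J^0_g$, then $q\prec_rq_0$ for some $r>0$, by the formula for $g$. Hence $f\leqslant h_q(\cdot,t+r)\leqslant h_{q_0}(\cdot,t)$, and therefore
\begin{equation}\label{down}
h_q(\cdot,t)\to f\ \text{ uniformly, for each }q\in K\setminus\J^0_g .
\end{equation}
It follows that an orbit of $\tG(K)$ that does not lie in $\tN_g$ has its $\omega$-limit set in $\tN_f$. By time reversal, an orbit of $\tG(K)$ that does not lie in $\tN_f$ has its $\alpha$-limit set in $\tN_g$.

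Suppose that no orbit of $\tG(K)$ connects $\tN_g$ to $\tN_f$. Then $\tG(K)$ is the disjoint union of $A=\tG(K)\cap\tN_g$ and $B=\tG(K)\cap\tN_f$.

Take an orbit $a$ on $[0,+\infty)$ with front in $\J^0_g$, and an orbit $b$ on $(-\infty,0]$ with front in $\J^0_f$, both based at $x_0$. By Lemma \ref{barrier}, the front of $a$ stays in $\{u>f\}$ and the front of $b$ stays in $\{u<g\}$. Hence $\omega(a)\subset A$ and $\alpha(b)\subset B$.

Choose $q_n\in\{f<u<g\}$ within distance $1/n$ of $\pi a(n)$. Put $y_n=\rho b(-n)$, so that $f(y_n)<g(y_n)$. By \eqref{down} there is $T_n\geqslant n$ with
\[
h_{q_n}(y_n,T_n)<\min\{g(y_n),\,f(y_n)+1/n\}.
\]
By Lemma \ref{barrier}, the orbits realizing these values have fronts in $K$. Their initial points approach $\pi A$ and their final points approach $\pi B$. This contradicts Lemma \ref{link}, so a connecting global minimizer exists.

Finally, suppose that $H(x,u_0,p)>0$ for all $(x,p)$. Then $L(x,u_0,0)<0$ for all $x$. Constant curves in \eqref{herglotz} give $(x,u_0)\prec_1(x,u_0)$ for every $x\in M$. By (R2), any two sufficiently close points of $M\times\{u_0\}$ are strictly related in both directions. By (R1) and the connectedness of $M$, the same holds for any two points of this level, with suitable times. Thus $f<u_0<g$ on $M$. \qed

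\end{document}
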